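\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\abf}{\mathrm{abf}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Alexander polynomials of quasi-projective groups]
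{Alexander polynomials of quasi-projective groups:\\ Structure and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which integral Laurent polynomials are Alexander polynomials of
fundamental groups of smooth, quasi-projective (or projective) complex
varieties, for every positive first Betti number. This completes the single
essential variable theorem of Dimca, Papadima and Suciu, and covers the case
$b_1=2$, which that theorem excludes. More precisely, we classify the
Alexander invariants of these groups in codimension one, and hence their
sequences of higher Alexander polynomials. We also prove the single essential
variable theorem for all linear representations, in any characteristic, and
for all free abelian quotients of rank at least three. For the maximal free
abelian quotient, we list the twisted polynomials that occur over an
algebraically closed field.
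\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{The Alexander polynomial}
Let $G$ be a finitely generated group with $n=b_1(G)\ge 1$, and let
$G_{\abf}\cong\Z^n$ be its maximal torsion-free abelian quotient. A choice of
basis identifies $\Z G_{\abf}$ with
$\Lambda_n=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The \emph{Alexander invariant} of
$G$ is the module $B_G=H_1(G;\Lambda_n)$. Its order,
$\Delta^G\in\Lambda_n$, is the \emph{Alexander polynomial}. We write $\doteq$
for equality up to units.

The group $G$ is \emph{(quasi-)projective} if it is the fundamental group of a
smooth, connected, (quasi-)projective complex variety. Dimca, Papadima and
Suciu \cite[Theorem B and Corollary 4.4]{DPS} proved that a quasi-projective
group with $n\ge3$ satisfies
\begin{equation}\label{eq:dps}
\Delta^G\doteq c\,P(u),
\end{equation}
where $c\in\Z$, $P$ is a product of cyclotomic polynomials, and $u$ is a
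primitive monomial. In their terminology, $\Delta^G$ has a \emph{single
essential variable}. They also proved that $\Delta^G$ is constant when $G$ is
projective. Their theorem does not say which $c$ and $P$ occur, nor what
replaces \eqref{eq:dps} when $n=2$. We answer both questions.

\subsection{The classification}
Let $n\ge2$. A \emph{Seifert datum} $\sS=(u,N,b;a_1,\dots,a_s)$ consists of
\begin{itemize}
\item a primitive monomial $u\in\Lambda_n$ and an integer $N\ge1$;
\item elements $a_1,\dots,a_s$ ($s\ge0$) that generate $\Z/N$;
\item an integer $b$, such that either $b=n-2$, or else $b=n-3$, $n$ is odd,
and $a_1+\dots+a_s=0$.
\end{itemize}
The \emph{direction} of $\sS$ is the pair $\{u,u^{-1}\}$. With
$d_j=\gcd(a_j,N)$, the \emph{Seifert polynomial} of $\sS$ is
\begin{equation}\label{eq:seif}
\Delta_\sS=(u^N-1)^b\prod_{j=1}^s\frac{u^N-1}{u^{d_j}-1}.
\end{equation}
The name refers to the formula of Eisenbud and Neumann \cite{EN} for Seifert
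links, which has this shape. Let $\Phi_e$ be the $e$-th cyclotomic polynomial.

\begin{thm}\label{thmA}
Up to units, the Alexander polynomials of quasi-projective groups with
$b_1=n$ are exactly the following.
\begin{enumerate}
\item For $n=1$: the products $c\,\Phi_{e_1}\cdots\Phi_{e_k}$, with $c\ge1$,
$k\ge0$ and $e_i\ge2$.
\item For $n=2$: the integers $c\ge0$, and the products of Seifert polynomials
with pairwise distinct directions.
\item For $n\ge3$: the constants $0$ and $1$, and the Seifert polynomials.
\end{enumerate}
Those of projective groups are exactly the positive integers when $n=2$, and
$0$ and $1$ when $n\ge4$ is even.
\end{thm}

\subsection{Higher Alexander polynomials}
Theorem \ref{thmA} follows, by taking orders, from a statement about modules.
Write $B\sim B'$ if the finitely generated modules $B$ and $B'$ have
isomorphic localizations at every prime of height one. This is the same as
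having equal sequences of higher Alexander polynomials. For a Seifert datum,
set
\[
B_\sS=\big(\Lambda_n/(u^N-1)\big)^b\oplus
\bigoplus_{j=1}^s\Lambda_n\Big/\Big(\frac{u^N-1}{u^{d_j}-1}\Big).
\]

\begin{thm}\label{thmB}
Up to $\sim$, the Alexander invariants of quasi-projective groups with $b_1=n$
are exactly the following. All sums are finite, possibly empty, and the $m_j$
are arbitrary positive integers.
\begin{enumerate}
\item\label{B1} For $n=1$: the modules
$\bigoplus_j\Lambda_1/(m_j)\oplus\bigoplus_i\Lambda_1/(\Phi_{e_i})$, with
$e_i\ge2$.
\item\label{B2} For $n\ge2$: the modules
$\Lambda_n^b\oplus\bigoplus_j\Lambda_n/(m_j)$, where either $b=n-1$, or $n$ is
even and $b=n-2$.
\item\label{B3} Also for $n\ge2$: the modules
$B_{\sS_1}\oplus\dots\oplus B_{\sS_k}$, where the $\sS_i$ have pairwise
distinct directions, and $k\le1$ if $n\ge3$.
\end{enumerate}
For even $n\ge 2$, those of projective groups are exactly the zero module and
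the modules in \eqref{B2} with $b=n-2$.
\end{thm}

As a consequence, the upper bounds for generic Betti numbers in
\cite[Theorem C(i)]{DPS} are attained by every quasi-projective group; see
Corollary \ref{cor:mult}.

\subsection{Twisted coefficients}
Let $\phi\colon G\surj H$ be an epimorphism onto a free abelian group, and let
$\sigma\colon G\to\GL(V)$ be a representation on a free module of finite rank
over a Noetherian unique factorization domain $R$. The \emph{twisted Alexander
polynomial} $\Delta^\sigma_\phi\in RH$ is the order of
$H_1(G;V\otimes_RRH)$. When $H=G_{\abf}$ we write $\Delta^\sigma$.

\begin{thm}\label{thmC}
Let $G$ be quasi-projective and $\rank H\ge2$. Then either
$\Delta_\phi^\sigma\doteq c$ for some $c\in R$, or
\[
\Delta_\phi^\sigma\doteq P_1(u_1)\cdots P_k(u_k),
\]
where the $u_i\in H$ are primitive, and the leading and constant coefficients
of each $P_i\in R[t]$ are units. If $\rank H\ge3$, one may take $k=1$.
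\end{thm}

Theorem \ref{thm:twisted} lists all the polynomials $\Delta^\sigma$ that occur
over an algebraically closed field.

\subsection{Related work}
Over $\C$, the zero set of $\Delta^G$ and the generic twisted Betti numbers
along it can be read off from orbifold pencils when $n\ge2$. This is due to
Arapura \cite{A}, Dimca \cite{D}, and Artal Bartolo, Cogolludo-Agust\'{\i}n
and Matei \cite{ACM}. Theorems \ref{thmA} and \ref{thmB} add the
multiplicities of the factors, the integer factor, the local module structure,
and the realization of every entry on the lists. For $n=1$, the necessary
conditions are essentially known. The integer factor was computed by Li and
Liu \cite{LL}, and we use the semisimplicity theorem of \cite{EGHMW}.

The closest predecessor of Theorem \ref{thmC} is the theorem of Liu and Suciu
\cite{LS} that, for K\"ahler groups, $\Delta^\sigma$ is $0$ or $1$ over any
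field. As they do, we first find a pencil, and then apply Fox calculus to its
orbifold group (\S\ref{sect:prel}).

The pencil comes from a vanishing theorem (\S\ref{sect:van}), which is a
homological version of Simpson's Lefschetz theorem \cite{Si}, as used by
Delzant \cite{De}. Quasi-projective versions of their results appear in the
preprints of Rogov \cite{Ro} and Yuan Liu \cite{Liu}. The latter questions a
step in the former, and announces joint work with Yongqiang Liu on twisted
jump loci. We claim no priority for the vanishing theorem, but we prove it, so
that nothing here depends on those preprints. The minimal Albanese quotient
and the real oriented blow-up in the proof are borrowed from \cite{Si} and
\cite{Liu}. Circle-valued Morse theory on semi-abelian varieties was used for
similar purposes by Liu, Maxim and Wang \cite{LMW}.

We derive the necessary conditions in \S\ref{sect:qp}, and construct the
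groups in \S\ref{sect:real}. Multiplicities and examples are discussed in
\S\ref{sect:mult}.

\section{Alexander invariants and pencils}\label{sect:prel}

In this section we fix notation, and compute the localized Alexander invariant
of an extension of an orbifold group.

\subsection{Localization}
Let $R$, $V$, $\sigma$ and $\phi\colon G\surj H$ be as above, with $H\ne1$
written multiplicatively. Put
\[
\Lambda=RH,\qquad B=H_1(G;V\otimes_R\Lambda),
\]
where $g$ acts by $\sigma(g)\otimes\phi(g)$. The \emph{classical case} is
$R=V=\Z$, with $\sigma$ trivial and $H=G_{\abf}$.

Let $\Delta_k(B)$ be the greatest common divisor of the $k$-th Fitting ideal
of $B$. The \emph{order} of $B$ is $\Delta_0(B)$. A prime $\p\subset\Lambda$
of height one is generated by an irreducible element $F$, and $\Lambda_\p$ is
a discrete valuation ring. So the exponents of $F$ in the $\Delta_k(B)$
determine $B_\p$, and conversely. In particular, if $B$ is torsion, the
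exponent of $F$ in the order is the length of $B_\p$.

In \cite{DPS}, $\Delta^G$ is defined as $\Delta_1(A_G)$, where the Alexander
module $A_G$ is an extension of the augmentation ideal of $\Z H$ by $B_G$.
That ideal is free of rank one at each $\p$ of height one. Thus
$A_G\sim B_G\oplus\Lambda$, and $\Delta_{k+1}(A_G)\doteq\Delta_k(B_G)$. The
two definitions therefore agree.

\subsection{Orbifold groups}\label{ss:orb}
Let $C$ be a smooth connected curve, with $s$ marked points of multiplicities
$m_1,\dots,m_s\ge1$. If $C$ is not compact, its \emph{orbifold group} is
\[
\Gamma=\langle y_1,\dots,y_{b_1(C)},x_1,\dots,x_s\mid x_j^{m_j}\rangle .
\]
If $C$ is compact of genus $g$, one adds the \emph{long relator}
$[y_1,y_2]\cdots[y_{2g-1},y_{2g}]\,x_1\cdots x_s$. Set
$\nu_j=1+x_j+\dots+x_j^{m_j-1}\in\Z\Gamma$.

Let $M$ be smooth, connected and quasi-projective, with $G=\pi_1(M)$. A
\emph{pencil} is a surjective morphism $f\colon M\to C$ with connected generic
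fiber. By Stein factorization, any morphism from $M$ with one-dimensional
image factors through a pencil. Give each point of $C$ the greatest common
divisor of the multiplicities of the components of its fiber. There is then a
well-known exact sequence
\begin{equation}\label{eq:ext}
1\to K\to G\to\Gamma\to1,
\end{equation}
where the \emph{fiber group} $K$ is the image of the fundamental group of a
generic fiber. In particular, $K$ is finitely generated. To obtain
\eqref{eq:ext}, take the homotopy sequence of $f$ over a Zariski open set
where $f$ is a fiber bundle \cite{Ve}, and kill the meridians of the
components of the remaining fibers. A component of multiplicity $e$ has a
meridian that maps to the $e$-th power of a meridian in $C$.

A homomorphism from $G$ to a torsion-free group that kills $K$ factors through
$\pi_1(C)$. Also, abelianizing \eqref{eq:ext} gives
\begin{equation}\label{eq:rank}
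\rank\phi(K)=b_1(G)-b_1(C)\qquad\text{when }H=G_{\abf}.
\end{equation}

\subsection{The local formula}
The next result is purely group-theoretic.

\begin{prop}\label{prop:local}
Consider an extension \eqref{eq:ext}, with $K$ finitely generated and $\Gamma$
an orbifold group. Put $\Lambda_K=R[\phi(K)]$, and let $\p\subset\Lambda$ be a
prime such that $\Lambda/\p$ is not integral over $\Lambda_K$. Then
\begin{equation}\label{eq:local}
B_\p\cong E^{-\chi(C)}\oplus\bigoplus_{j=1}^sE/\nu_jE,
\qquad\text{where } E=H_0(K;V\otimes_R\Lambda_\p).
\end{equation}
\end{prop}

\begin{proof}
Let $G_0$ be the set of $g\in G$ for which both $\phi(g)$ and $\phi(g)^{-1}$
are integral over $\Lambda_K$ modulo $\p$. This is a proper normal subgroup.
It contains $K$, and it contains the lifts of the $x_j$, since these have
powers in $K$. So the lifts of some generator $y=y_i$ lie outside $G_0$.

We claim that, for $g\notin G_0$ and $q\le1$, the element $1-g$ acts
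invertibly on $H_q(K;V\otimes\Lambda_\p)$. Put $t=\phi(g)$. After replacing
$g$ by $g^{-1}$ if necessary, $t^{-1}$ is not integral. By flatness,
\[
H_q(K;V\otimes\Lambda_\p)=X\otimes_{\Lambda_K}\Lambda_\p,
\qquad X=H_q(K;V\otimes\Lambda_K).
\]
The $\Lambda_K$-module $X$ is finitely generated, because the group $K$ is.
The element $g$ acts by $\alpha\otimes t$, where $\alpha$ is the automorphism
of $X$ induced by $\sigma(g)$ and by conjugation with $g$. By
Cayley--Hamilton, $P(\alpha)=0$ for a monic polynomial $P$ over $\Lambda_K$.
Hence $t^{-1}-\alpha$ divides $P(t^{-1})$, which is a unit of $\Lambda_\p$.
This proves the claim.

The claim shows that the $\Gamma$-coinvariants of
$H_1(K;V\otimes\Lambda_\p)$ vanish. The five-term sequence of \eqref{eq:ext}
now gives $B_\p\cong H_1(\Gamma;E)$.

We compute this module by Fox calculus, viewing $E$ as a right module. It is
the kernel of $E\otimes_{\Z\Gamma}I_\Gamma\to E$, where $I_\Gamma$ is the
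augmentation ideal. If $C$ is not compact, then
\[
E\otimes_{\Z\Gamma}I_\Gamma=E^{b_1(C)}\oplus\bigoplus_jE/\nu_jE,
\]
with one summand for each generator. If $C$ is compact, we must also divide by
the image of $E$ under the Fox derivatives of the long relator. Let $y'$ be
the generator paired with $y$ in that relator. The derivative with respect to
$y'$ has the form $w(1-z)$, with $w\in\Gamma$ and $z$ conjugate to
$y^{\pm1}$. By the claim, it is invertible on $E$, so the effect of the long
relator is to remove the summand of $y'$. In both cases, the summand of $y$
maps isomorphically onto $E$, by $y-1$. The kernel is therefore isomorphic to
the sum of the remaining summands.
\end{proof}

\section{A vanishing theorem}\label{sect:van}

In this section, $\OO$ is a discrete valuation ring with fraction field
$\kappa$ and residue field $\F$, and $\tau\ne0$ lies in its maximal ideal. A
\emph{lattice} is a local system of free $\OO$-modules of finite rank. For a
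homomorphism $\xi$ from a fundamental group to $\Z$, let $\kappa_\xi$ be the
rank one local system with monodromy $g\mapsto\tau^{\xi(g)}$.

\subsection{Subvarieties of semi-abelian varieties}
Let $A$ be a semi-abelian variety, that is, an extension of an abelian variety
by a torus $T=(\C^*)^m$. Call $\xi\colon\pi_1(A)\to\Z$ \emph{non-degenerate}
if it is non-zero on $\pi_1(A')$ for every non-trivial connected algebraic
subgroup $A'$.

In that case, $\xi$ is injective on $\pi_1(T)$, so $m\le1$. Moreover, $\xi$ is
non-zero on $\pi_1(Y)$ for every smooth, connected, locally closed algebraic
curve $Y\subset A$. Indeed, the inclusion factors through the quasi-Albanese
variety of $Y$ \cite{Ii}. The image of that variety is a translate of a
subgroup $A'$ as above, and $\pi_1(Y)$ maps onto a subgroup of finite index in
$\pi_1(A')$.

\begin{prop}\label{prop:morse}
Let $\xi$ be non-degenerate, and let $Z\subset A$ be a smooth, connected,
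affine, locally closed subvariety of dimension $d$. Then
$H^q(Z;L\otimes_\OO\kappa_\xi)=0$ for every lattice $L$ on $Z$ and all
$q\ne d$.
\end{prop}

\begin{proof}
\emph{Step 1. Compactification.}
As a real Lie group, $A$ is the product of its maximal compact subgroup and of
$\R_{>0}^m\subset T$. Let $\theta\colon A\to\R/\Z$ be the homomorphism that
induces $\xi$ and kills $\R_{>0}^m$. Then
$d\theta=\operatorname{Re}\omega$ for an invariant, hence algebraic,
holomorphic $1$-form $\omega$.

If $m=0$, put $\hat A=\bar A=A$. If $m=1$, then $A$ is a principal
$\C^*$-bundle over an abelian variety. Let $\bar A$ and $\hat A$ be the
associated bundles with fibers $\PP^1$ and $S^1\times[0,\infty]$. In a local
trivialization with fiber coordinate $w$, the map $\theta$ is the sum of
$\frac{e}{2\pi}\arg w$, for an integer $e\ne0$, and a real-analytic function
on the base. So $\theta$ extends to $\hat A$.

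Choose a smooth compactification $\bar Z$ of $Z$ that maps to $\bar A$ and
whose boundary is a simple normal crossing divisor. Let $\hat Z$ be the real
oriented blow-up of $\bar Z$ along the boundary components. It is a compact
real-analytic manifold with corners, with interior $Z$. Local systems on $Z$
extend to $\hat Z$, with the same cohomology. Near a point of $\bar Z$ over
$\bar A\setminus A$, we have $w=(\text{unit})\cdot\prod z_i^{n_i}$, where the
$z_i$ define the boundary components through that point, and the $n_i$ are not
all zero. Hence the inclusion $\iota\colon Z\to A$ extends to
$\hat\iota\colon\hat Z\to\hat A$. At the corresponding points of $\hat Z$, the
derivative of $\theta\circ\hat\iota$ with respect to $\arg z_i$ is
$en_i/2\pi$. Thus, at every point over $\hat A\setminus A$, the map
$\theta\circ\hat\iota$ is locally the projection of a product onto an open
interval.

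\emph{Step 2. Local Morse groups.}
Put $\bar L=L\otimes_\OO\F$ and $Q=R\hat\iota_*\bar L$. Then
$Q|_A=R\iota_*\bar L$. Since $\iota$ is an affine immersion, $Q|_A[d]$ is
perverse \cite[4.1.3]{BBD}. For $x\in\hat A$, lift $\theta$ locally to $\R$,
and set
\[
Q(x)=\big(R\Gamma_{\{\theta\ge\theta(x)\}}Q\big)_x .
\]
If $x\notin A$, then $Q(x)=0$, by Step 1 and proper base change.

Fix an algebraic Whitney stratification of $A$ adapted to $Q|_A$. For $x\in A$
we have $Q(x)=0$, unless $\omega$ vanishes on the tangent space at $x$ to the
stratum of $x$ \cite[Chapter VIII]{KS}. These critical points form a
constructible set. This set contains no curve, since $\theta$ would be
constant on such a curve, contrary to non-degeneracy. So it is finite.

At a critical point $x$, let $h$ be the local primitive of $\omega$ with
$h(x)=0$. The restriction of $R\Gamma_{\{\operatorname{Re}h\ge0\}}Q[d]$ to
$h^{-1}(0)$ is the perverse sheaf of vanishing cycles
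\cite[Exercise VIII.13 and Corollary 10.3.13]{KS}. Near $x$, it is supported
at $x$ alone. Hence $Q(x)$ is concentrated in degree $d$.

\emph{Step 3. Cutting along a level set.}
Let $\tilde\theta\colon\tilde Z\to\R$ be the pull-back of
$\theta\circ\hat\iota$ along $\R\to\R/\Z$. This map is proper and
real-analytic, so $\mathcal G=R\tilde\theta_*\bar L$ is constructible on $\R$.
By proper base change,
\[
\big(R\Gamma_{[r,\infty)}\mathcal G\big)_r=\bigoplus_{\theta(x)=r\bmod\Z}Q(x).
\]
Choose $c\in\R$ that is not a critical value modulo $\Z$. Put
$W=\tilde\theta^{-1}[c,c+1]$, and $W_i=\tilde\theta^{-1}(c+i)$ for $i=0,1$.
The complex $R\Gamma(W,W_0;\bar L)$ is an iterated extension of finitely many
of the displayed complexes. It is therefore concentrated in degree $d$.

\emph{Step 4. Regluing.}
The deck transformation identifies $(W_1,L)$ with $(W_0,L)$. So restriction to
the two ends gives maps $r_0,r_1\colon R\Gamma(W;L)\to R\Gamma(W_0;L)$. Let
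\[
D=\operatorname{Cone}(r_0-\tau r_1)[-1].
\]
This is a perfect complex over $\OO$, since $W$ and $W_0$ are compact and
triangulable. Its derived reduction to $\F$ is $R\Gamma(W,W_0;\bar L)$. By
Step 3, universal coefficients and Nakayama's lemma, $H^q(D)=0$ for $q\ne d$.
On the other hand, by Mayer--Vietoris, $D\otimes\kappa$ computes
$H^*(\hat Z;L\otimes\kappa_{\pm\xi})$. The sign depends only on conventions,
and does not matter, since $-\xi$ is also non-degenerate.
\end{proof}

\subsection{Classes that do not come from pencils}
We now pass to an arbitrary smooth, connected, quasi-projective variety $M$.

\begin{theorem}\label{thm:van}
Suppose that $\xi\colon\pi_1(M)\surj\Z$ does not kill the fiber group of any
pencil. Then $H^1(M;L\otimes_\OO\kappa_\xi)=0$ for every lattice $L$ on $M$.
\end{theorem}

\begin{proof}
The quasi-Albanese map identifies $\pi_1(M)_{\abf}$ with the fundamental group
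of a semi-abelian variety \cite{Ii}. So $\xi$ is pulled back along some
morphism $a\colon M\to A$ with $A$ semi-abelian. Choose one with $\dim A$
minimal. Then the class on $A$ is non-degenerate, for otherwise it would
descend to a quotient $A/A'$. The dimension $d$ of $a(M)$ is positive. It is
not $1$, for otherwise $a$ would factor through a pencil.

Choose a smooth, affine, dense open subset $Z\subset\overline{a(M)}$ over
which $a$ is a topological fiber bundle \cite{Ve}, and let $U=a^{-1}(Z)$. On
$Z$ we have $R^qa_*(L\otimes\kappa_\xi)=L_q\otimes\kappa_\xi$, where
$L_q=R^qa_*L/\text{torsion}$ is a lattice. Since $d\ge2$, Proposition
\ref{prop:morse} and the Leray spectral sequence give
$H^1(U;L\otimes\kappa_\xi)=0$. As $\pi_1(U)\to\pi_1(M)$ is onto, restriction
to $U$ is injective on $H^1$.
\end{proof}

\section{Quasi-projective groups}\label{sect:qp}

We now prove Theorem \ref{thmC}, and the necessity of the conditions in
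Theorem \ref{thmB}. Throughout this section, $G=\pi_1(M)$ is quasi-projective.

\subsection{Essential variables}
We keep the general notation of \S\ref{sect:prel}.

\begin{prop}\label{prop:pencil}
Suppose that $\rank H\ge2$, and that $\phi(K)\ne1$ for the fiber group $K$ of
every pencil. Let $\p=(F)$ be a prime of height one with $B_\p\ne0$. Then
there are a primitive element $u\in H$ and a pencil such that:
\begin{enumerate}
\item\label{p1} $\phi(K)\subset\langle u\rangle$;
\item\label{p2} $F\doteq P(u)$, where $P\in R[t]$ has positive degree, and its
leading and constant coefficients are units.
\end{enumerate}
If $\rank H\ge3$, the subgroup $\langle u\rangle$ does not depend on $\p$.
\end{prop}

\begin{proof}
First we choose an epimorphism $\xi\colon H\surj\Z$. If $F$ has only one term,
any $\xi$ will do. Otherwise, take one whose minimum on the Newton polytope of
$F$ is attained along an edge; this is possible because $\rank H\ge2$. Write
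$H=H'\times\langle t\rangle$, with $H'=\ker\xi$ and $\xi(t)=1$. After
multiplying by a power of $t$,
\[
F=F_0+F_1t+\cdots\in RH'[t],
\]
where $F_0$ is neither zero nor a unit. So the image $\tau$ of $t$ in the
Noetherian domain $RH'[t]/(F)$ is a non-zero non-unit. The fraction field
$\kappa$ of this domain is the residue field of $\Lambda_\p$. By the
Krull--Akizuki theorem, the domain lies in a discrete valuation ring $\OO$ of
$\kappa$ whose maximal ideal contains $\tau$.

Since $H'$ maps to the units of $\OO$, the local system $V\otimes_R\kappa$ has
the form $L\otimes_\OO\kappa_{\xi\phi}$ for a lattice $L$. By universal
coefficients over $\Lambda_\p$, the non-zero space $B_\p\otimes\kappa$ embeds
in $H_1(M;V\otimes_R\kappa)$. Dually,
$H^1(M;L^\vee\otimes\kappa_{-\xi\phi})\ne0$. Theorem \ref{thm:van} now
provides a pencil with $\phi(K)\subset H'$.

The ring $\Lambda_K$ maps into $\OO$, whereas $\tau^{-1}\notin\OO$. So
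Proposition \ref{prop:local} applies, and shows that $E\ne0$. It follows that
\[
F\ \text{ divides }\ \det\big(1-\phi(g)\sigma(g)\big),
\quad\text{for all }g\in K.
\]
Take any $g\in K$ with $\phi(g)\ne1$, and write $\phi(g)$ as a positive power
of a primitive element $u$. The determinant is a polynomial in $u$ whose
extreme coefficients are units. Its divisors are, up to units of $\Lambda$,
polynomials of the same kind. This proves \eqref{p2}. The Newton polytope of
$F$ determines $\langle u\rangle$, so this subgroup is independent of $g$.
This proves \eqref{p1}.

Finally, let $f\colon M\to C$ and $f'\colon M\to C'$ be pencils with
$\phi(K)\subset\langle u\rangle$ and $\phi(K')\subset\langle u'\rangle$, where
$u$ and $u'$ are primitive and $\langle u\rangle\ne\langle u'\rangle$. The map
$G\to H/\langle u'\rangle$ factors through $\pi_1(C')$, and does not kill $K$.
So $f'$ is non-constant on the generic fiber of $f$. A dominant morphism of
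smooth connected varieties has image of finite index on fundamental groups.
Hence the image of $K$ has finite index in $\pi_1(C')$, and therefore in
$H/\langle u'\rangle$. As $\phi(K)$ is cyclic, this forces $\rank H=2$.
\end{proof}

Under the hypotheses of the proposition, $B$ vanishes at the prime
$(1+t_1+t_2)$, where $t_1,t_2$ are part of a basis of $H$. So $B$ is torsion,
and its support contains only finitely many primes of height one.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\phi(K)\ne1$ for every pencil, apply Proposition \ref{prop:pencil} to the
irreducible factors of $\Delta^\sigma_\phi$.

Suppose instead that $\phi(K)=1$ for some pencil. If $\p$ has height one, then
$\Lambda/\p$ has transcendence degree at least $\rank H-1\ge1$ over the image
of $R$. So Proposition \ref{prop:local} applies. Here
$E=V_K\otimes_R\Lambda_\p$, and the $x_j$ act only on the first factor,
because $H$ is torsion-free. Thus
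\begin{equation}\label{eq:const}
B\sim\Big(V_K^{-\chi(C)}\oplus\bigoplus_jV_K/\nu_jV_K\Big)\otimes_R\Lambda,
\end{equation}
and the order of this module lies in $R$.
\end{proof}

\subsection{The classical case, with $n\ge2$}\label{ss:nec}
Suppose first that some pencil has $\phi(K)=1$. Then $b_1(C)=n$ by
\eqref{eq:rank}, and \eqref{eq:const} reads
\[
B_G\sim\Lambda^{-\chi(C)}\oplus\bigoplus_j\Lambda/(m_j).
\]
If $C$ is not compact, then $-\chi(C)=n-1$. If $C$ is compact, then $n$ is
even and $-\chi(C)=n-2$. This is case \eqref{B2} of Theorem \ref{thmB}. For
the remaining groups we use the following lemma.

\begin{lemma}\label{lem:seifert}
In the classical case, with $n\ge 2$, consider an extension \eqref{eq:ext}
with $K$ finitely generated and $\phi(K)=\langle u^N\rangle$, where $u$ is
primitive and $N\ge1$. Then the lifts of $x_j$ map to $u^{a_j}$, for a
well-defined $a_j\in\Z/N$, and $\sS=(u,N,-\chi(C);a_1,\dots,a_s)$ is a Seifert
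datum. Moreover, $(B_G)_\p\cong(B_\sS)_\p$ for every prime $\p=(P(u))$, where
$P\in\Z[t]$ is irreducible, of positive degree, and $P(0)\ne0$.
\end{lemma}

\begin{proof}
A lift of $x_j$ has a power in $K$, so it maps into $\langle u\rangle$. This
defines $a_j$. By \eqref{eq:rank}, $b_1(C)=n-1$. Dividing the epimorphism
$\Gamma\surj H/\langle u^N\rangle$ by the $x_j$ gives an epimorphism
\[
\Z^{n-1}=H_1(C;\Z)\surj\Z^{n-1}\times(\Z/N)/\langle a_1,\dots,a_s\rangle .
\]
Hence the $a_j$ generate $\Z/N$. If $C$ is not compact, then $-\chi(C)=n-2$.
If $C$ is compact, then $n$ is odd, $-\chi(C)=n-3$, and the long relator gives
$\sum a_j=0$. So $\sS$ is a Seifert datum.

The ring $\Lambda/\p$ is a Laurent polynomial ring in $n-1\ge1$ variables over
$\Z[u^{\pm1}]/(P)$. So Proposition \ref{prop:local} applies, with
$E=\Lambda_\p/(u^N-1)$. Both $(B_G)_\p$ and $(B_\sS)_\p$ vanish, unless
$P=\pm\Phi_e$ with $e\mid N$. In that case $E$ is the residue field $\kappa$,
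which has characteristic zero, and $x_j$ acts by the $m_j$-th root of unity
$u^{a_j}$. Thus $\nu_j$ is invertible on $E$ if $e\mid a_j$, and is zero
otherwise. Consequently,
\[
(B_G)_\p\cong\kappa^{-\chi(C)+\#\{j\,:\,e\nmid a_j\}}\cong(B_\sS)_\p .\qedhere
\]
\end{proof}

Now suppose that no pencil has $\phi(K)=1$. By Proposition \ref{prop:pencil},
the primes of height one in the support of $B_G$ involve finitely many
directions $u_1^{\pm1},\dots,u_k^{\pm1}$, with $k\le1$ if $n\ge3$. For each
$i$, choose a pencil with $1\ne\phi(K)\subset\langle u_i\rangle$, and let
$\sS_i$ be its Seifert datum. Lemma \ref{lem:seifert} gives
$B_G\sim\bigoplus_iB_{\sS_i}$. This is case \eqref{B3} of Theorem \ref{thmB}.

If $M$ is projective, then $n$ is even and every $C$ is compact. So
$b_1(C)\ne n-1$. Hence $k=0$ in case \eqref{B3}, and $b=n-2$ in case
\eqref{B2}.

\subsection{The classical case, with $n=1$}
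Here the quasi-Albanese map is a morphism $M\to\C^*$ that induces $\phi$. It
factors through a pencil with $\phi(K)=1$. By \eqref{eq:rank}, $b_1(C)=1$, and
so $\chi(C)=0$. Proposition \ref{prop:local} applies to $\p=0$, and to
$\p=(p)$ for each prime number $p$. It shows that $B_G$ is torsion, and that
$(B_G)_{(p)}\cong\bigoplus_j\Lambda_{(p)}/(m_j)$.

The localizations at the other primes of height one depend only on
$B_G\otimes\Q$. For these, we quote a result of Elduque, Geske, Herrad\'on
Cueto, Maxim and Wang.

\begin{theorem}[{\cite[Chapters 1 and 7]{EGHMW}}]
Let $M$ be a smooth connected complex variety, and let $M\to\C^*$ be a
morphism that is onto on fundamental groups. Let $\tilde M$ be the associated
infinite cyclic cover. Then $t$ acts semisimply on the
$\Q[t^{\pm1}]$-torsion submodule of $H_1(\tilde M;\Q)$, and its eigenvalues
are roots of unity.
\end{theorem}

Thus $B_G\otimes\Q\cong\bigoplus_i\Q[t^{\pm1}]/(\Phi_{e_i})$. Since
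$H_1(G;\Q)\cong\Q\oplus(B_G\otimes\Q)/(t-1)$ has dimension one, no $e_i$
equals $1$. This is case \eqref{B1} of Theorem \ref{thmB}.

\section{Realization}\label{sect:real}

In this section we realize all the modules in Theorem \ref{thmB}. Recall that
direct products and finite-index subgroups of quasi-projective groups are
quasi-projective. The zero module is realized by $\Z^n$, which is projective
when $n$ is even.

\subsection{Branched covers}
We start with a standard construction, based on Serre's theorem \cite{Se} that
every finite group acts freely on some smooth, simply connected projective
variety.

\begin{lemma}\label{lem:serre}
Let $Y\to X$ be a finite Galois cover of smooth, connected, (quasi-)projective
varieties. Suppose it is unramified outside a divisor $D=\bigcup D_j$, and has
ramification index $m_j$ over the irreducible component $D_j$. Let $x_j$ be a
meridian of $D_j$. Then
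$\pi_1(X\setminus D)/\langle\!\langle x_j^{m_j}\rangle\!\rangle$ is
(quasi-)projective.
\end{lemma}

\begin{proof}
Let the Galois group act freely on a smooth, simply connected projective
variety $Y'$. Let $M$ be the quotient of $Y\times Y'$ by the diagonal action.
Over $X\setminus D$, the map $M\to X$ is a bundle with fiber $Y'$. So this
open part of $M$ has fundamental group $\pi_1(X\setminus D)$. Its complement
is a divisor, and the meridians of the components over $D_j$ are conjugate to
$x_j^{m_j}$.
\end{proof}

An orbifold curve with $b_1(C)>0$ has a Galois cover with the prescribed
ramification \cite{Fo}. So its group $\Gamma$ is quasi-projective, and is
projective if $C$ is compact. Proposition \ref{prop:local}, with $K=1$, gives
$B_\Gamma\sim\Lambda^{-\chi(C)}\oplus\bigoplus_j\Lambda/(m_j)$ when
$b_1(C)\ge2$. This realizes case \eqref{B2} of Theorem \ref{thmB}, and settles
the projective case.

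\subsection{One variable}\label{ss:one}
Let $\Gamma=\Z*\Z/m_1*\cdots*\Z/m_s$, and let
$L=\bigoplus_i\Lambda_1/(\Phi_{e_i})$, with $e_i\ge2$. Let $\Gamma$ act on $L$
through $\Gamma\surj\Z=\langle t\rangle$, and put $G=L\rtimes\Gamma$. Since
$L/(t-1)L$ is finite, $b_1(G)=1$. The kernel of $G\to\Z$ is the direct product
of $L$ and of the free product of the groups $t^k(\Z/m_j)t^{-k}$, for all $j$
and all $k\in\Z$. Hence $B_G\cong L\oplus\bigoplus_j\Lambda_1/(m_j)$.

Choose $N\ge1$ such that $t^N=1$ on $L$. Let $X'$ be the $N$-fold cyclic cover
of a smooth quasi-projective variety $X$ with group $\Gamma$. The quotient of
$(L\otimes_\Z\C^*)\times X'$ by the diagonal action of $\Z/N$ is a torus
bundle over $X$ with a section, and its fundamental group is $G$. This
realizes case \eqref{B1}.

\subsection{One direction}\label{ss:single}
Let $\sS=(u,N,b;a_1,\dots,a_s)$ be a Seifert datum. Choose a curve $C$ with
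$b_1(C)=n-1$, which is compact if and only if $b=n-3$. Let $m_j$ be the order
of $a_j$, and let $\Gamma$ be the resulting orbifold group. The rule
$x_j\mapsto a_j$, $y_i\mapsto0$ defines an epimorphism
$\psi\colon\Gamma\surj\Z/N$. Put
\[
G_\sS=\{(\gamma,k)\in\Gamma\times\Z\mid\psi(\gamma)\equiv k\bmod N\}.
\]
This group has finite index in $\Gamma\times\Z$, so it is quasi-projective. It
is a central extension of $\Gamma$ by $K=N\Z$, so $b_1(G_\sS)\le n$.

The natural map $\phi\colon G_\sS\to H_1(C;\Z)\times\Z$ is onto, because the
$a_j$ generate $\Z/N$. It is therefore the maximal torsion-free abelian
quotient. Identify its target with $\Z^n$ so that $(0,1)$ corresponds to $u$.
Then $\phi(K)=\langle u^N\rangle$. Since $K$ is central, $u^N-1$ annihilates
$B_{G_\sS}$. Lemma \ref{lem:seifert} now gives $B_{G_\sS}\sim B_\sS$.

\subsection{Several directions}
It remains to treat $n=2$ with arbitrarily many directions. We need a version
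of the Oka--Sakamoto product theorem \cite{OS} for infinite families of lines.
The proof follows the usual description of the group of a complexified real
arrangement; compare \cite{Ra}.

\begin{lemma}\label{lem:lines}
Let $\lambda_1,\dots,\lambda_k$ be pairwise non-proportional, non-zero linear
forms on $\R^2$, and let $S_i\subset\R$ be closed discrete sets. Suppose that
no three of the lines $\{\lambda_i=c\}$, $c\in S_i$, are concurrent. Let
$U\subset\C^2$ be the complement of their complexifications. Then the map
$(\lambda_i)\colon U\to\prod_i(\C\setminus S_i)$ induces an isomorphism of
fundamental groups.
\end{lemma}

\begin{proof}
Choose $v\in\R^2$ with $\lambda_i(v)\ne0$ for all $i$. We use the convex set
$\Omega=\R^2+\sqrt{-1}\,\R_{>0}v\subset U$ as a base point. The real lines
divide $\R^2$ into vertices, edges and chambers. Project $U$ to $\R^2$ by
taking real parts.

The points over the vertices form a submanifold of real codimension two, so
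any loop can be moved off them. The part of $U$ over a chamber is convex. The
part over an edge $e\subset\{\lambda_i=c\}$ consists of two convex walls,
distinguished by the sign of $\operatorname{Im}\lambda_i$, and exactly one of
them meets $\Omega$. Hence $\pi_1(U)$ is generated by the loops $\gamma_e$
that cross one wall over $e$ and return through the other. Each $\gamma_e$ is
a meridian of the line containing $e$, and we orient it positively.

The part of $U$ over a small disk around a vertex is homotopy equivalent to
$(\C^*)^2$, and meets $\Omega$ in a convex set. So collinear edges at this
vertex give the same element of $\pi_1(U)$, and the elements attached to the
two lines commute. Lines from different families always meet. We thus obtain
an epimorphism $\prod_iF(S_i)\surj\pi_1(U)$, where $F(S_i)$ is the free group
on $S_i$.

The loop $\gamma_e$ maps to the standard free generator of
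$\pi_1(\C\setminus S_i)$ around $c$, based at the half-plane
$\lambda_i(\Omega)$. It maps trivially to the other factors. So the composite
$\prod_iF(S_i)\to\prod_i\pi_1(\C\setminus S_i)$ is an isomorphism, and the
lemma follows.
\end{proof}

Let $H=\Z^2$, and let $u_1,\dots,u_k\in H$ be primitive elements with distinct
directions. For each $i$, let
$\Gamma_i=\Z*\Z/m_{i1}*\cdots*\Z/m_{is_i}$, with projection
$p_i\colon\Gamma_i\surj\Z$. Let $\phi_i\colon\Gamma_i\times\Z\to H$ be the map
$p_i\times\mathrm{id}$, followed by an isomorphism $\Z^2\to H$ that sends
$(0,1)$ to $u_i$.

\begin{prop}\label{prop:fiber}
Let $G_i\subset\Gamma_i\times\Z$ be subgroups of finite index, with
$\phi_i(G_i)=H$ and $b_1(G_i)=2$. Then the fiber product
$G=G_1\times_H\cdots\times_HG_k$ is quasi-projective. Moreover,
$G_{\abf}=H$ and $B_G\cong\bigoplus_iB_{G_i}$.
\end{prop}

\begin{proof}
The kernel of $G\surj H$ is the direct product of the kernels of the maps
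$G_i\surj H$. Its abelianization is therefore $\bigoplus_iB_{G_i}$. The group
$G_i$ contains a copy of $\Z^2$ that maps injectively to $H$, so
$H_2(G_i;\Q)\to H_2(H;\Q)$ is onto. Since $b_1(G_i)=2$, the five-term sequence
shows that the $H$-coinvariants of $B_{G_i}\otimes\Q$ vanish. The five-term
sequence for $G$ then gives $b_1(G)=2$. This proves the last two assertions.

Let $\lambda_i\colon H\surj\Z$ be the homomorphism with
$\lambda_i\phi_i(\gamma,l)=p_i(\gamma)$. Its kernel is $\langle u_i\rangle$.
The group $G$ has finite index in the fiber product of the groups
$\Gamma_i\times\Z$, which is
\[
\Pi=\Big\{(h,\gamma_1,\dots,\gamma_k)\in H\times\prod_i\Gamma_i\ \Big|\
p_i(\gamma_i)=\lambda_i(h)\text{ for all }i\Big\}.
\]
It suffices to show that $\Pi$ is quasi-projective.

Let $X=(H\otimes\C)/H\cong(\C^*)^2$, and let
$z_i=\exp(2\pi\sqrt{-1}\,\lambda_i)\colon X\to\C^*$. Choose real numbers
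$c_{ij}$, for $1\le j\le s_i$, which together with $1$ are linearly
independent over $\Q$. Put $\zeta_{ij}=\exp(2\pi\sqrt{-1}\,c_{ij})$. The
curves $D_{ij}=\{z_i=\zeta_{ij}\}$ are smooth and connected, they meet
transversally, and no three have a common point. Let $D$ be their union, and
put $C_i=\C^*\setminus\{\zeta_{ij}\}_j$. The inclusion into $X$ and the maps
$z_i$ induce a homomorphism
\begin{equation}\label{eq:toric}
\pi_1(X\setminus D)\to\tilde\Pi,
\end{equation}
where $\tilde\Pi$ is defined like $\Pi$, with $\pi_1(C_i)$ in place of
$\Gamma_i$, and the winding number around $0$ in place of $p_i$. Both groups
in \eqref{eq:toric} map onto $H$. The induced map between the kernels is the
isomorphism of Lemma \ref{lem:lines}, for $S_i=\bigcup_j(c_{ij}+\Z)$. So
\eqref{eq:toric} is an isomorphism.

A meridian $x_{ij}$ of $D_{ij}$ maps to an element whose only non-trivial
coordinate is a meridian of $\zeta_{ij}$ in $\pi_1(C_i)$. Since $\tilde\Pi$
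maps onto each $\pi_1(C_i)$, we obtain
\[
\pi_1(X\setminus D)/\langle\!\langle x_{ij}^{m_{ij}}\rangle\!\rangle\cong\Pi .
\]
The equations $w_{ij}^{m_{ij}}=z_i-\zeta_{ij}$ define a Galois cover $Y\to X$
with ramification index $m_{ij}$ over $D_{ij}$. The variety $Y$ is smooth,
because $D$ has normal crossings. It is connected, because the meridians
generate the group $\prod\Z/m_{ij}$. Lemma \ref{lem:serre} completes the
proof.
\end{proof}

When $n=2$, every Seifert datum has $b=0$, and the curve in \S\ref{ss:single}
is $\C^*$. So Proposition \ref{prop:fiber} applies to the groups
$G_i=G_{\sS_i}$, and realizes $\bigoplus_iB_{\sS_i}$. This finishes the proof
of Theorem \ref{thmB}, and hence of Theorem \ref{thmA}.

\section{Multiplicities}\label{sect:mult}

We conclude with two results on the multiplicities of the factors of Alexander
polynomials, and with some examples.

\subsection{Twisted Betti ranks}
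For a character $\rho\colon G_{\abf}\to\C^*$, put
$b_1(G,\rho)=\dim_\C H_1(G;\C_\rho)$. Following \cite{DPS}, call the Alexander
ideal of $G$ \emph{almost principal} if, over $\C$, the first Fitting ideal of
$A_G$ contains the product of $\Delta^G$ with some power of the augmentation
ideal.

\begin{corollary}\label{cor:mult}
Let $G$ be quasi-projective, with $n\ge1$ and $\Delta^G\ne0$. Let $f$ be an
irreducible factor of $\Delta^G$ over $\C$, of multiplicity $\mu$. Then
$b_1(G,\rho)=\mu$ for generic $\rho$ in the zero set of $f$. If $n\ne2$ and
the Alexander ideal is almost principal, this holds for every $\rho\ne1$ in
that set.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB}, the zero set of $f$ is not $\{1\}$, and the
localization of $B_G\otimes\C$ at $(f)$ is a sum of $\mu$ copies of the
residue field. So the fiber of $A_G\otimes\C$ at $(f)$ has dimension $\mu+1$.
The fiber at a character $\rho\ne1$ has dimension $b_1(G,\rho)+1$. This gives
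the first assertion and, by semicontinuity, $b_1(G,\rho)\ge\mu$ for all
$\rho\ne1$ in the zero set. Under the extra hypotheses, $\Delta^G$ has a
single essential variable, so it vanishes to order exactly $\mu$ at $\rho$. By
\cite[Theorem C(ii)]{DPS}, this order is an upper bound for $b_1(G,\rho)$.
\end{proof}

For Seifert links, this equality was proved in \cite[Theorem 7.2]{DPS}.

\subsection{Twisted polynomials over a field}
In the twisted case the roots are arbitrary, but their multiplicities are
still restricted.

\begin{theorem}\label{thm:twisted}
Let $\K$ be an algebraically closed field. Let $G$ range over the
quasi-projective groups with $b_1(G)=n$, and $\sigma$ over their
finite-dimensional representations over $\K$. Up to units, the polynomials
$\Delta^\sigma$ that occur are exactly $0$, $1$, and the following.
\begin{enumerate}
\item For $n=1,2$: all products of binomials $u-c$, with $u$ primitive and
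$c\in\K^*$.
\item For $n\ge3$: all products $\prod_i(u-c_i)^{\mu_i}$, with a single
primitive $u$, distinct $c_i\in\K^*$, and $\mu_i\ge1$, such that either
\begin{enumerate}
\item $\mu_i\ge n-2$ for all $i$; or
\item $n$ is odd, and $\mu_i\ge n-3$ and $\mu_i\ne n-2$ for all $i$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} For $n=1$ there is nothing to prove, and for $n=2,3$ the
claim follows from Theorem \ref{thmC}. Let $n\ge4$, and let $\Delta^\sigma$ be
non-constant. By \eqref{eq:const} and Proposition \ref{prop:pencil},
$\Delta^\sigma$ is a polynomial in some $u$, and there is a pencil with
$1\ne\phi(K)\subset\langle u\rangle$. By \eqref{eq:rank}, $b_1(C)=n-1$.
Formula \eqref{eq:local} at $\p=(u-c_i)$ gives
\[
\mu_i=-\chi(C)\len E_i+\sum_j\len(E_i/\nu_jE_i),\qquad E_i\ne0 .
\]
If $C$ is not compact, this implies (a).

Suppose $C$ is compact, so that $n\ge5$ is odd and $-\chi(C)=n-3$. If some
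$m_j$ vanishes in $\K$, then $\nu_j^2=m_j\nu_j=0$. So $E_i/\nu_jE_i\ne0$ for
all $i$, and (a) holds again. Otherwise, suppose that $\mu_i=n-2$. Then $E_i$
has length one, and exactly one $x_j$ acts non-trivially on it. This
contradicts the long relator. So (b) holds.

\emph{Sufficiency.} Fix an odd prime $m$ that is invertible in $\K$. The
polynomial $1$ comes from $\Z^n$. By \eqref{eq:local} at $\p=0$, the
polynomial $0$ comes from the free product of $\Z/m$ and a free group of rank
$n$, with a character that is non-trivial on $\Z/m$. Direct sums of
representations give products of polynomials. For $n=1$, the group
$\Lambda_1/(\Phi_2)\rtimes\Z$ of \S\ref{ss:one}, with the characters of the
quotient $\Z$, yields every $t-c$.

For $n\ge2$, take $G=\Gamma\times\langle u\rangle$, where $b_1(C)=n-1$, all
$m_j$ equal $m$, and $s$ is large. Let $\sigma$ be a character with
$\sigma(u)=c^{-1}$ that is non-trivial on exactly $l$ of the $x_j$. Since $u$
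is central, $u-c$ annihilates $B$. So \eqref{eq:local} gives
\[
\Delta^\sigma\doteq(u-c)^{-\chi(C)+l}.
\]
Any $l\le s$ can be achieved if $C$ is not compact, and any $l\le s$ other
than $1$ if $C$ is compact. This settles the case $n\ge3$.

For $n=2$, apply Proposition \ref{prop:fiber} to the groups
$G_i=(\Z*\Z/m)\times\langle u_i\rangle$, with the required directions. Let
$L_i$ be the kernel of $G_i\to H$. A character $\sigma$ of $G_i$ with $l=1$
has polynomial $u_i-c$, and satisfies $H_0(L_i;\K_\sigma)=0$. By the K\"unneth
formula,
\[
H_1(L_1\times\cdots\times L_k;\K_\sigma)=H_1(L_i;\K_\sigma).
\]
By Shapiro's lemma, the pull-back of $\sigma$ to the fiber product also has
polynomial $u_i-c$. Direct sums of such pull-backs give all products.
\end{proof}

\subsection{Discussion}
The lists in Theorem \ref{thmA} are much shorter than \eqref{eq:dps} suggests
when $n\ge3$, while many new polynomials appear when $n=2$.

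\begin{example}
Let $G$ be quasi-projective, with $n\ge3$ and $\Delta^G\ne0$. Then $c=\pm1$ in
\eqref{eq:dps}. If $P$ is non-constant, it vanishes at $1$ to order $n-2$ or
$n-3$. Also, if $e\mid e'\mid N$, the multiplicity of $\Phi_e$ in $P$ is at
most that of $\Phi_{e'}$. For $n=3$, these three conditions rule out,
respectively,
\[
2,\qquad(u-1)^2,\qquad\Phi_2(u)^2\,\Phi_3(u)\,\Phi_6(u).
\]
All three polynomials have the form \eqref{eq:dps}. They have the same complex
zero sets as $1$, $u-1$ and $(u^6-1)/(u-1)$, all of which do occur.
\end{example}

\begin{example}
For $n=2$, the datum $(u,N,0;1)$ has polynomial $1+u+\dots+u^{N-1}$. For
instance, $(1+t_1)(1+t_2)(1+t_1t_2)$ is the Alexander polynomial of a
quasi-projective group. More generally, the two-dimensional Newton polygons
that occur are exactly the Minkowski sums of lattice segments, that is, the
centrally symmetric lattice polygons.
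\end{example}

\begin{remark}
A group with $n=2$ and two essential variables is proposed in
\cite[Example 4.6]{DPS}. In the arXiv version of that example, the exceptional
curve has multiplicity one in the fibers $x=0$ and $y=0$, so these fibers do
not appear to be multiple. Proposition \ref{prop:fiber} shows independently
that the exception $n=2$ in \cite[Theorem B]{DPS} is necessary.
\end{remark}

\end{document}
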